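\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\edge}{\mathsf{e}}
\newcommand{\Dia}{\mathcal{D}}
\DeclareMathOperator{\Coex}{Coex}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Phase diagrams of Edwards--Anderson spin glasses]{The possible phase diagrams of Edwards--Anderson spin glasses on graphs of bounded degree}
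\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Edwards--Anderson model on a graph is the Ising model whose couplings are independent with a common symmetric law, for instance Gaussian. We show that its phase transition is not monotone in the temperature in general, and we determine all possible phase diagrams. For every non-degenerate law, the sets of inverse temperatures at which a graph of bounded degree carries several Gibbs measures are exactly the $F_\sigma$ sets (countable unions of closed sets) that are bounded away from $0$. On finite graphs, the mean squared correlation of two spins can approximate any continuous function of the temperature with values in $[0,1]$.
\end{abstract}

\maketitle

The ferromagnetic Ising model has at most one critical temperature, whatever the underlying graph. By the inequalities of Griffiths~\cite{Gri67}, correlations increase when the system is cooled and when edges are added. The inverse temperatures with several Gibbs measures therefore form a half-line, possibly empty.

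The Edwards--Anderson spin glass~\cite{EA75} is obtained by drawing the couplings independently from a symmetric law $\nu$, usually Gaussian. Correlations now have random signs, and order is measured by their mean square $\E\langle\sigma_x\sigma_y\rangle^2$. A basic question is whether the monotonicity of the ferromagnet survives. Does $\E\langle\sigma_x\sigma_y\rangle^2$ increase with the inverse temperature $\beta$? Does a spin glass that is ordered at one temperature stay ordered at all lower ones?

Monotonicity holds in special situations. On a tree the signs can be gauged away. On Migdal--Kadanoff lattices the renormalization map is monotone for the peakedness order on symmetric unimodal laws, which Pei~\cite{Pei26} uses to pass from one temperature to all lower ones. For biased Gaussian couplings, Morita, Nishimori and Contucci~\cite{MNC04} proved both Griffiths inequalities along the Nishimori line. In the other direction, Contucci, Unguendoli and Vernia~\cite{CUV08} found numerically that local energies are not monotone when couplings are rescaled. Re-entrant transitions are classical for decorated bonds with tuned competing couplings~\cite{Syo68}. They have also been reported for biased couplings~\cite{GBHN08} and for spins with three states~\cite{ET11}. To our knowledge, the questions above were open for Ising spins with identically distributed centered Gaussian couplings, where only the graph can be chosen.

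We answer them in the negative by describing all the sets of the form
\[
\Coex(G)=\{\beta>0:\text{almost surely, there are several Gibbs measures on }G\text{ at }\beta\}.
\]
Graphs with non-monotone phase diagrams are known for the hard-core and Widom--Rowlinson models~\cite{BHW99}, and for the ferromagnet in a field~\cite{ST98}. Our graphs, like these, are built on trees. For noisy continuous maps of the Cantor set, Marsan and Sablik~\cite{MS25} proved that the sets of noise rates with a unique invariant measure are the $G_\delta$ sets containing $1$. We use two of their techniques: reading the parameter off large independent samples in order to switch part of the system on or off, and juxtaposing countably many systems.

Section~\ref{sec.constraints} shows that $\Coex(G)$ is an $F_\sigma$ set, which stays away from $0$ when the degree is bounded. The converse is proved with finite graphs that act as a single random coupling between two terminals. In Section~\ref{sec.switch} we build a switch, which is negligible at one temperature and very strong at a prescribed lower one. The main difficulty is to obtain the opposite behaviour. In Section~\ref{sec.diamond} we show that each generation of the diamond lattice divides the scale of a strong coupling by at most $1.36$. If the vertices at each height are tied together, the couplings add up with random signs, and each generation costs a factor $\sqrt2>1.36$. In Section~\ref{sec.rungs} we make the ties out of switches, so that cooling weakens the lattice, and we iterate this effect without increasing the degree. Sections~\ref{sec.separation} and~\ref{sec.Fsigma} combine the two kinds of graphs to reach every $F_\sigma$ set.

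In Section~\ref{sec.density} we deduce that the curves $\beta\mapsto\E\langle\sigma_x\sigma_y\rangle^2$ of finite graphs are dense. In Section~\ref{sec.quasi} we give quasi-transitive graphs with arbitrarily many transitions, and we show that enlarging a graph can destroy its order. Monotonicity on $\Z^d$ itself is not decided here.

Our results are collected in the following statement.

\begin{mainthm}
Let $\nu\neq\delta_0$ be a symmetric probability measure on $\R$. A set $S\subset\,]0,\infty[$ is equal to $\Coex(G)$ for some graph $G$ of bounded degree if and only if it is an $F_\sigma$ set bounded away from $0$. The graph can be chosen planar, with Edwards--Anderson order at every $\beta\in S$. For locally finite graphs, the possible sets are exactly the $F_\sigma$ sets.

Moreover, for every compact interval $I\subset\,]0,\infty[$, the functions $\beta\mapsto\E\langle\sigma_x\sigma_y\rangle^2$ of finite planar graphs are uniformly dense in $\mathcal{C}(I,[0,1])$.
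\end{mainthm}

\section{Definitions}\label{sec.definitions}

The symmetric law $\nu\neq\delta_0$ is fixed throughout, and no moment assumption is made. Graphs are simple, connected and locally finite.

\subsection{Gibbs measures}

Let $G=(V,E)$ be an infinite graph with real couplings $(K_e)_{e\in E}$. For a finite set $\Lambda\subset V$ and $\tau\in\{\pm1\}^V$, let $\mu^\tau_\Lambda$ be the probability measure on the configurations equal to $\tau$ outside $\Lambda$ given by
\[
\mu_\Lambda^\tau(\sigma)\propto\exp\Big(\sum_{e=\{u,v\},\ e\cap\Lambda\neq\emptyset}K_e\sigma_u\sigma_v\Big).
\]
A \emph{Gibbs measure} is a probability measure on $\{\pm1\}^V$ with these conditional distributions. For $A\subset\Lambda$, let $\rho(A,\Lambda)$ be the largest total variation distance between the marginals on $A$ of two measures $\mu_\Lambda^\tau$ and $\mu_\Lambda^{\tau'}$.

We use the following standard facts~\cite{Geo88}. Every limit point of $\mu^\tau_\Lambda$ as $\Lambda\uparrow V$ is a Gibbs measure. The quantity $\rho(A,\Lambda)$ is non-increasing in $\Lambda$, and the Gibbs measure is unique if and only if it tends to $0$ for every finite $A$. Changing finitely many couplings does not change the number of Gibbs measures.

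The \emph{Edwards--Anderson model} at inverse temperature $\beta$ has couplings $K_e=\beta J_e$, where the $J_e$ are independent with law $\nu$. The symbols $\P$ and $\E$ refer to these variables. By Kolmogorov's zero--one law, the Gibbs measure is almost surely unique whenever $\beta\notin\Coex(G)$.

\begin{defn}
The graph $G$ has \emph{Edwards--Anderson order} at $\beta$ if there are a vertex $v$ and finite sets $\Lambda_n\uparrow V$ such that, with the boundary condition identically $+1$,
\[
\liminf_{n\to\infty}\E\big[\mu^+_{\Lambda_n}(\sigma_v)^2\big]>0 .
\]
\end{defn}

This implies $\beta\in\Coex(G)$. Indeed, a unique Gibbs measure is invariant under the global spin flip, so uniqueness forces $\mu^+_{\Lambda_n}(\sigma_v)\to0$.

\subsection{Gadgets}

\begin{defn}
A \emph{gadget} is a finite planar graph $g$ with two distinct non-adjacent vertices $x$ and $y$ on its outer face, called its \emph{terminals}. Its \emph{degree} is the largest degree of a vertex. Its \emph{terminal degree} is the larger of the degrees of $x$ and $y$.

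Let $Z^\pm$ be the partition function of the Edwards--Anderson model on $g$, restricted to $\sigma_x=1$ and $\sigma_y=\pm1$. The \emph{effective coupling} of $g$ is
\[
K_g(\beta)=\tfrac12\log(Z^+/Z^-).
\]
\end{defn}

\begin{notation}
For a real random variable $X$ we put $q(X)=\E\tanh^2X$, and we write
\[
q_g(\beta)=q(K_g(\beta))=\E\langle\sigma_x\sigma_y\rangle^2 .
\]
The series and parallel compositions of two gadgets are denoted by $g\cdot h$ and $g\parallel h$, and those of $m$ copies of $g$ by $g^m$ and $g^{\parallel m}$. Different copies always carry independent couplings. The single edge $\edge$ is allowed as a factor in a series composition.
\end{notation}

The function $q_g$ is continuous, with values in $[0,1[$. The variable $K_g(\beta)$ is symmetric, because reversing the signs of the couplings at $x$ exchanges $Z^+$ and $Z^-$. Summing over the internal spins of $g$ gives a weight proportional to $\exp(K_g\sigma_x\sigma_y)$. Hence, if the edges of a graph are replaced by gadgets, the spins at the original vertices form an Ising model whose couplings are the independent effective couplings. In parallel the effective couplings add, and in series their hyperbolic tangents multiply.

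\begin{lem}\label{lem.composition}
Let $X,Y,X_1,\dots,X_m$ be independent symmetric random variables.
\begin{enumerate}
\item Define their series composition $K$ by $\tanh K=\prod_i\tanh X_i$, and put $M=(\prod_i\sgn X_i)\min_i|X_i|$, with $\sgn 0=1$. Then
\[
q(K)=\prod_iq(X_i),\qquad|K|\le|M|,\qquad|K-M|\le\tfrac12\log m .
\]
\item One has $q(X+Y)\ge\frac12\max(q(X),q(Y))$ and
\[
q(X)+q(Y)-4q(X)q(Y)\le q(X+Y)\le q(X)+q(Y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first two statements are clear. For $m=2$ and $u_i=e^{-2|X_i|}$, one has $e^{-2|K|}=(u_1+u_2)/(1+u_1u_2)\le u_1+u_2$. By induction $e^{-2|K|}\le\sum_ie^{-2|X_i|}\le me^{-2|M|}$. Since $K$ and $M$ have the same sign, the third statement follows.

(2) Given $|X|$ and $|Y|$, the equality $|X+Y|=|X|+|Y|$ has probability at least $\frac12$. This gives the first bound. Put $s=\tanh^2X+\tanh^2Y$ and $t=\tanh^2X\tanh^2Y$. By the addition formula,
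\[
\E\big[\tanh^2(X+Y)\,\big|\,|X|,|Y|\big]=\frac{s(1+t)-4t}{(1-t)^2}.
\]
The numerator is non-negative and at least $s-4t$, so the fraction is at least $s-4t$. The fraction is at most $s$ as soon as $s(3-t)\le4$. This holds because $t\ge s-1$, so that $s(3-t)\le s(4-s)\le4$. It remains to take expectations.
\end{proof}

\subsection{Concentration functions}

For $x>0$, let $Q(X;x)=\sup_t\P(t\le X\le t+x)$. We use freely the inequality $Q(X;x)\le\lceil x/y\rceil Q(X;y)$, and the fact that adding an independent variable does not increase $Q$. The next result is the identically distributed case of an inequality of Kesten.

\begin{thm}[\cite{Kes69}]\label{thm.kesten}
There is an absolute constant $C_0$ with the following property. If $S_n$ is a sum of $n$ independent copies of $X$ and $Q(X;x)<1$, then
\[
Q(S_n;x)\le\frac{C_0\,Q(X;x)}{\sqrt{n(1-Q(X;x))}} .
\]
\end{thm}

Suppose that $X$ is symmetric and $\P(|X|\ge y)\ge p$, where $y,p>0$. Then $Q(X;y)\le1-p/2$, and therefore
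\begin{equation}\label{eq.smallball}
Q(S_n;x)\le\frac{2C_0(1+x/y)}{\sqrt{np}}\qquad\text{for all }x>0 .
\end{equation}
Since $q(X)\le y^2+\P(|X|\ge y)$, we also have
\begin{equation}\label{eq.tail}
q(X)\ge c\quad\Longrightarrow\quad\P\big(|X|\ge\sqrt{c/2}\big)\ge c/2 .
\end{equation}

\begin{lem}\label{lem.many}
For all $c,\varepsilon>0$ there is $n_0$ such that the following holds for $n\ge n_0$. If $X$ is symmetric with $q(X)\ge c$, and $Y$ is independent of $S_n$, then $q(S_n+Y)\ge1-\varepsilon$.
\end{lem}

\begin{proof}
For every $t>0$ we have $1-q(S_n+Y)\le Q(S_n;2t)+4e^{-2t}$. Choose $t$ large, then apply \eqref{eq.tail} and \eqref{eq.smallball}.
\end{proof}

\section{Constraints on coexistence}\label{sec.constraints}

This section proves the necessary conditions in the Main Theorem.

\subsection{Percolation lemma}

The following criterion is a variant of the disagreement argument of van den Berg~\cite{vdB93} and of the random-cluster bound for spin glasses in~\cite{New97}. We include a proof, since we need it on arbitrary graphs.

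\begin{lem}\label{lem.percolation}
Let $(K_e)$ be real couplings on a graph. Open each edge $e$ independently with probability $1-e^{-4|K_e|}$. If there is almost surely no infinite open cluster, then the Gibbs measure is unique.
\end{lem}

\begin{proof}
For $e=\{u,v\}$, write $e^{K_e\sigma_u\sigma_v}=e^{-|K_e|}(1+f_e(\sigma))$, so that $0\le f_e\le e^{2|K_e|}-1$. Then $\mu_\Lambda^\tau$ is the first marginal of a measure on pairs $(\sigma,\omega)$, where $\omega$ is a set of edges meeting $\Lambda$ and the weight is $\prod_{e\in\omega}f_e(\sigma)$. Given $\sigma$, the edges belong to $\omega$ independently, with probabilities at most $1-e^{-2|K_e|}$.

Take independent pairs $(\sigma,\omega)$ and $(\sigma',\omega')$ for two boundary conditions. Let $C$ be the set of vertices connected to $A$ in $\omega\cup\omega'$, including $A$ itself. On the event $C\subset\Lambda$, exchange between the two pairs the spins in $C$ and the states of the edges with both ends in $C$. This involution preserves $C$ and the product of the weights. The distance between the two marginals on $A$ is thus at most the probability that $C\not\subset\Lambda$. As $\omega\cup\omega'$ is dominated by the percolation in the statement, $\rho(A,\Lambda)\to0$.
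\end{proof}

We apply the lemma to independent random couplings. After averaging over them, the edges are still open independently, with probabilities
\begin{equation}\label{eq.averaged}
\bar p_e=\E\big[1-e^{-4|K_e|}\big]\le4\,\E\tanh|K_e|\le4\sqrt{q(K_e)} .
\end{equation}
If this averaged percolation has no infinite cluster, then by Fubini's theorem the Gibbs measure is almost surely unique.

\subsection{Topological constraint}

\begin{prop}\label{prop.necessary}
For every graph $G$, the set $\Coex(G)$ is an $F_\sigma$ subset of $]0,\infty[$. If $G$ has bounded degree, this set is bounded away from $0$.
\end{prop}

\begin{proof}
Fix finite sets $\Lambda_n\uparrow V$. For given $J$, the quantity $\rho(\Lambda_m,\Lambda_n)$ is a maximum of finitely many continuous functions of $\beta$, and it is at most $1$. Its expectation is therefore continuous in $\beta$. By monotonicity in $n$, the complement of $\Coex(G)$ is the $G_\delta$ set
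\[
\bigcap_{m,k\ge1}\ \bigcup_{n\ge m}\big\{\beta>0:\E\rho(\Lambda_m,\Lambda_n)<1/k\big\}.
\]
Suppose that all degrees are at most $\Delta$. For small $\beta$ we have $\E[1-e^{-4\beta|J_e|}]<1/\Delta$, so Lemma~\ref{lem.percolation} gives uniqueness.
\end{proof}

\section{Realization}\label{sec.realization}

We first separate two given temperatures by a gadget, in either order. We then separate two compact sets, and finally assemble the gadgets into an infinite graph.

Fix $\beta_0>0$. In this section a \emph{constant} depends only on $\nu$, on $\beta_0$ and on any parameters that are displayed. In particular, constants do not depend on the temperatures being separated. Fix $\theta>0$ such that $p\coloneqq\P(|J_e|\ge\theta)^2>0$. Put
\[
w(\beta)=q_{\edge\cdot\edge}(\beta)=\big(\E\tanh^2\beta J_e\big)^2 .
\]
This function is positive and strictly increasing.

\subsection{A switch of bounded degree}\label{sec.switch}

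A long path distinguishes two temperatures by a large ratio, but its effective coupling is tiny. The following operation amplifies a coupling while keeping the degree under control.

\begin{defn}
For a gadget $g$ and $d\ge1$, let $\Amp_d(g)=(\edge\cdot g\cdot\edge)^{\parallel d}$.
\end{defn}

The terminal degree of $\Amp_d(g)$ is $d$, and the degrees of the former terminals increase by one. Applying Lemma~\ref{lem.composition} one branch at a time gives
\begin{equation}\label{eq.amp}
d\,w\,q_g\,(1-2d\,q_g)\le q_{\Amp_d(g)}\le d\,w\,q_g .
\end{equation}

\begin{prop}\label{prop.switch}
Let $R>0$ and $0<\zeta\le\frac12$. There is a constant $\Delta_1(R,\zeta)$ with the following property. For all $0<\beta<\beta'$ with $\beta'\ge\beta_0$, and all $\varepsilon>0$, some gadget $s$ of degree at most $\Delta_1$ satisfies
\[
q_s(\beta)\le\varepsilon\qquad\text{and}\qquad\P\big(|K_s(\beta')|\ge R\beta'\big)\ge1-\zeta .
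\]
\end{prop}

\begin{proof}
\textbf{Weak couplings.} Choose $d$ with $d\,w(\beta_0)\ge4$, and put $\kappa=1/(4d)$. Let $g_0$ be a path with $2\ell$ edges, let $g_{i+1}=\Amp_d(g_i)$, and put $u_i=q_{g_i}(\beta')$. By \eqref{eq.amp}, $u_{i+1}\ge2u_i$ as long as $u_i<\kappa$. So there is a first index $n$ with $u_n\ge\kappa$, and $\sum_{i<n}2du_i\le1$. Each term of this sum is at most $\frac12$, whence $\prod_{i<n}(1-2du_i)\ge e^{-2}$. Using \eqref{eq.amp} again,
\[
1\ge u_n\ge e^{-2}d^nw(\beta')^{n+\ell}\qquad\text{and}\qquad q_{g_n}(\beta)\le d^nw(\beta)^{n+\ell}.
\]
Therefore
\begin{equation}\label{eq.phaseone}
q_{g_n}(\beta')\ge\kappa\qquad\text{and}\qquad q_{g_n}(\beta)\le e^2\big(w(\beta)/w(\beta')\big)^\ell .
\end{equation}

\textbf{Strong couplings.} We show that there is a constant $d'=d'(R,\zeta)$ such that, for every gadget $g$ and every $y>0$,
\begin{equation}\label{eq.double}
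\P\big(|K_g(\beta')|\ge y\big)\ge\frac\kappa2\ \Longrightarrow\ \P\big(|K_{\Amp_{d'}(g)}(\beta')|\ge\min(2y,R\beta')\big)\ge1-\zeta .
\end{equation}
Put $m=\min(y,\theta\beta')$ and $c=\frac12\tanh^2(\theta\beta_0)$. Consider one branch $\edge\cdot g\cdot\edge$. With probability at least $p\kappa/2$, both of its end edges have $|J_e|\ge\theta$, and $|K_g(\beta')|\ge y$. On this event the coupling of the branch has modulus at least $cm$. Indeed, if $m\ge\log3$, the modulus is at least $m-\frac12\log3\ge m/2$ by Lemma~\ref{lem.composition}. If $m<\log3$, it is at least $\tanh^2(\theta\beta_0)\tanh m\ge cm$. Since $\min(2y,R\beta')\le\max(2,R/\theta)\,m$, the implication \eqref{eq.double} follows from \eqref{eq.smallball}.

By \eqref{eq.tail} and \eqref{eq.phaseone}, the gadget $g_n$ satisfies the hypothesis of \eqref{eq.double} with $y=\sqrt{\kappa/2}$. Choose $n'\ge1$ such that $2^{n'}y\ge R\beta'$, and let $s$ be obtained by applying $\Amp_{d'}$ to $g_n$ successively $n'$ times. As $1-\zeta\ge\kappa/2$, we can iterate \eqref{eq.double}, which gives the bound at $\beta'$.

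At $\beta$ we have $q_s(\beta)\le(d')^{n'}q_{g_n}(\beta)$, and $n'$ does not depend on $\ell$. By \eqref{eq.phaseone}, this is at most $\varepsilon$ for $\ell$ large. The degree of $s$ is at most $\max(d,d')+1$.
\end{proof}

\subsection{The diamond lattice}\label{sec.diamond}

To bound the strength of a coupling from below, we bound its concentration function from above. The additive term in the next definition absorbs the difference between positive and zero temperature.

\begin{defn}
A symmetric random variable $X$ is \emph{$a$-spread} if
\[
Q(X;x)\le\frac{x+100}{a}\qquad\text{for all }x>0 .
\]
\end{defn}

\begin{lem}\label{lem.spread}
All the variables below are independent and symmetric.
\begin{enumerate}
\item If $X$ is $1000$-spread, then $q(X)>\frac12$.
\item If $X$ is $1000$-spread, then a sum of $N$ copies of $X$ is $1000\sqrt N/(4C_0)$-spread.
\item If $X_i$ is $a_i$-spread for $1\le i\le m$, then their series composition is $a$-spread, where
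\[
\frac1a=\Big(1+\frac{\log m}{100}\Big)\sum_{i=1}^m\frac1{a_i}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\P(|X|\le1)\le0.102$, so $q(X)\ge0.898\tanh^21>\frac12$.

(2) For $x\le400$ we have $Q(X;x)\le\frac12$, and Theorem~\ref{thm.kesten} gives
\[
Q(S_N;x)\le\frac{\sqrt2\,C_0(x+100)}{1000\sqrt N}.
\]
For $x>400$, it follows that $Q(S_N;x)\le\frac{2x}{400}Q(S_N;400)\le4C_0x/(1000\sqrt N)$.

(3) Let $K$ and $M$ be as in Lemma~\ref{lem.composition}. For some index $i$ we have $M=X_i\prod_{l\ne i}\sgn X_l$. A union bound gives $Q(M;x)\le\sum_iQ(X_i;x)$. Finally, $Q(K;x)\le Q(M;x+\log m)$.
\end{proof}

The next estimate is the only one whose numerical constant matters: we need $1.36<\sqrt2$.

\begin{lem}\label{lem.diamond}
If $K_g(\beta)$ is $a$-spread, then $K_{(g\cdot g)\parallel(g\cdot g)}(\beta)$ is $(a/1.36)$-spread.
\end{lem}

\begin{proof}
Let $\varphi$ be the quantile function of $|K_g(\beta)|$. Take $U,U'$ uniform on $[0,1]$ and uniform signs $\xi,\xi'$, all independent. Then $X=\xi\varphi(U)$ and $X'=\xi'\varphi(U')$ are independent copies of $K_g(\beta)$.

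Let $M$ and $M'$ be the variables of Lemma~\ref{lem.composition}(1) for the two branches. Each is distributed as a uniform sign times the value of $\varphi$ at the minimum of two uniform variables. This minimum has density $2(1-u)$. Hence, for a closed interval $I$ of length $x$,
\begin{align*}
\P(M+M'\in I)&=4\,\E\big[(1-U)(1-U')\mathbf 1_{X+X'\in I}\big]\\
&\le2\,\E\big[\big((1-U)^2+(1-U')^2\big)\mathbf 1_{X+X'\in I}\big]\\
&\le4\,\E\big[(1-U)^2\big]\,Q(X;x)=\tfrac43\,Q(X;x).
\end{align*}
The effective coupling differs from $M+M'$ by at most $\log2$. Its concentration function at $x$ is thus at most $\frac43(x+2\log2+100)/a\le1.36(x+100)/a$.
\end{proof}

The diamond lattices~\cite{BO79} are defined by $\Dia_0=\edge$ and $\Dia_{r+1}=(\Dia_r\cdot\Dia_r)\parallel(\Dia_r\cdot\Dia_r)$. The \emph{height} of a vertex is its distance from the first terminal. By induction, for $r\ge1$, the graph $\Dia_r$ has the following properties.
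\begin{itemize}
\item It has $4^r$ edges and at most $4^r$ vertices.
\item Its heights range from $0$ to $2^r$, and only the terminals have the two extreme heights.
\item For $1\le h\le2^r$, exactly $2^r$ edges join height $h-1$ to height $h$. We call them the edges of \emph{level} $h$.
\end{itemize}

\subsection{Adding rungs}\label{sec.rungs}

Draw $\Dia_r$ without crossings, with the height as vertical coordinate. Join any two consecutive vertices of the same height by a horizontal edge, called a \emph{rung}. There are fewer than $4^r$ rungs, and the graph remains a gadget. We now replace the rungs by switches.

\begin{prop}\label{prop.reversal}
Let $0<\delta<1$. There is a constant $\Delta_2(\delta)$ such that, for all $\beta_0\le\beta<\beta'$, some gadget $g$ of degree at most $\Delta_2$ satisfies
\[
q_g(\beta)>\tfrac12\qquad\text{and}\qquad q_g(\beta')<\delta .
\]
Moreover, $g$ contains as a subgraph a gadget $g^-$ with the same terminals such that $q_{g^-}(\beta')>\frac12$.
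\end{prop}

\begin{proof}
We first choose the constants. Put $a=1000$. Take $r\ge14$ so large that
\[
\lambda\coloneqq\frac{(\sqrt2/1.36)^r}{512\,C_0}\ge72r^2\qquad\text{and}\qquad\eta\coloneqq2^{-3r}<\frac\delta2,
\]
and put $N=2^{r-14}$.

At any inverse temperature in $[\beta_0,\infty[$, the coupling of $\edge\cdot\edge$ has modulus at least $\tanh^2(\theta\beta_0)$ with probability at least $p$. By \eqref{eq.smallball}, we can fix $d_0$ such that the coupling of
\[
g_0=(\edge\cdot\edge)^{\parallel d_0}
\]
is $8a$-spread at all these temperatures. Choose $R_0>0$ with $\P(\sum_{e\in g_0}|J_e|>R_0)\le\eta$, and put
\[
R=N4^rR_0+\frac{4^r+\log(4/\delta)}{\beta_0}.
\]
None of these choices depends on $\beta$ or $\beta'$. Proposition~\ref{prop.switch} provides a gadget $s$ of degree at most $\Delta_1=\Delta_1(R,4^{-r}/8)$ such that
\begin{equation}\label{eq.rung}
q_s(\beta)\le\frac{4^{-r}\tanh^2(4^{-r})}{\lambda a}\qquad\text{and}\qquad\P\big(|K_s(\beta')|<R\beta'\big)\le\frac{4^{-r}}8 .
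\end{equation}

For a gadget $g$, let $L(g)$ be obtained by replacing each edge of $\Dia_r$ by $g^{\parallel N}$ and each rung by $s$. Define
\[
\Phi(g)=g_0\cdot L(g)^{3r}\cdot g_0 .
\]
The map $\Phi$ maintains the strength of a gadget at $\beta$ and halves it at $\beta'$, in the following sense.

\begin{claim}\label{claim.warm}
If $K_g(\beta)$ is $a$-spread, then so is $K_{\Phi(g)}(\beta)$.
\end{claim}

\begin{claim}\label{claim.cold}
Let $\delta/2\le b\le R_0\beta'$. If $\P(|K_g(\beta')|>b)\le\eta$, then $\P(|K_{\Phi(g)}(\beta')|>b/2)\le\eta$.
\end{claim}

Assume the two claims. Put $b_i=2^{-i}R_0\beta'$, let $n$ be the first index with $b_n<\delta/2$, and take $g=\Phi^n(g_0)$. Claim~\ref{claim.warm} and Lemma~\ref{lem.spread}(1) give $q_g(\beta)>\frac12$. By the choice of $R_0$ we have $\P(|K_{g_0}(\beta')|>b_0)\le\eta$. So Claim~\ref{claim.cold} gives $q_g(\beta')\le b_n^2+\eta<\delta$.

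Every gadget $\Phi^i(g_0)$ has terminal degree $d_0$, and a vertex of $\Dia_r$ meets at most $2^{r+1}$ edges and two rungs. By induction, the degree of $g$ is at most $\Delta_2=2^{r+1}Nd_0+2\Delta_1$, whatever the value of $n$.

Let $g^-$ be obtained by deleting the internal vertices of all the copies of $s$. The proof of Claim~\ref{claim.warm} uses the value of $\beta\ge\beta_0$ only to control the rungs. Without rungs it applies at $\beta'$ as well, so $q_{g^-}(\beta')>\frac12$. It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{claim.warm}]
Let $K^\circ$ be the effective coupling at $\beta$ of $L(g)$ with its rungs removed. By Lemma~\ref{lem.spread}(2), followed by $r$ applications of Lemma~\ref{lem.diamond}, it is $\lambda a$-spread.

Adding the rungs changes the effective coupling by at most the sum of the moduli of their couplings. By \eqref{eq.rung} and Markov's inequality, each of these moduli exceeds $4^{-r}$ with probability at most $4^{-r}/(\lambda a)$. Their sum thus exceeds $1$ with probability at most $1/(\lambda a)$, and
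\[
Q\big(K_{L(g)}(\beta);x\big)\le Q(K^\circ;x+2)+\frac1{\lambda a}\le\frac{2(x+100)}{\lambda a}.
\]
We now apply Lemma~\ref{lem.spread}(3) twice. The coupling of $L(g)^{3r}$ is $4a$-spread, because
\[
\Big(1+\frac{\log3r}{100}\Big)\frac{6r}{\lambda a}\le\frac{18r^2}{\lambda a}\le\frac1{4a}.
\]
The coupling of $\Phi(g)$ is then $a$-spread, because $(1+\frac{\log3}{100})(\frac1{4a}+\frac2{8a})\le\frac1a$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim.cold}]
All couplings are now taken at $\beta'$. It suffices to prove that
\begin{equation}\label{eq.half}
\P\big(|K_{L(g)}|>b/2\big)\le\tfrac12 .
\end{equation}
Indeed, $|K_{\Phi(g)}|$ is at most the minimum of $3r$ independent copies of $|K_{L(g)}|$, and $\eta=2^{-3r}$.

Let $\mathcal E_1$ be the event that every rung has a coupling of modulus at least $R\beta'$. Let $\mathcal E_2$ be the event that all the $N4^r$ copies of $g$ have couplings of modulus at most $b$. Then $\P(\mathcal E_1^c)\le\frac18$ and $\P(\mathcal E_2^c)\le N4^r\eta=2^{-14}$.

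\textbf{Contracting the rungs.} Suppose that $\mathcal E_1$ and $\mathcal E_2$ hold, and consider the Ising model on the vertices of $\Dia_r$. A rung is \emph{satisfied} if the product of its two spins is the sign of its coupling. The rungs at height $h$ form a path. They are therefore all satisfied if and only if $\sigma_v=\gamma_v\sigma^*_h$ for every $v$ of height $h$. Here $\sigma_h^*$ is the leftmost spin at that height, and the signs $\gamma_v$ depend only on the rungs.

Let $Z_*^\pm$ be the part of $Z^\pm$ coming from the configurations that satisfy all the rungs, and put $K^*=\frac12\log(Z_*^+/Z_*^-)$. Then $K^*$ is the series composition of the $2^r$ couplings
\[
Y_h=\sum_{\{u,v\}\text{ of level }h}\gamma_u\gamma_vK_{uv},
\]
where $K_{uv}$ is the coupling of the copy of $g^{\parallel N}$ placed on $\{u,v\}$. In particular $|K^*|\le\min_h|Y_h|$.

Compare a configuration that violates some rung with the configuration that has the same leftmost spins and satisfies all the rungs. The ratio of their weights is at most $\exp(2N4^rb-2R\beta')$. There are at most $2^{4^r}$ configurations with given leftmost spins, and $R\beta'\ge N4^rb+4^r+\log(4/\delta)$. Hence
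\[
Z_*^\pm\le Z^\pm\le\big(1+(\delta/4)^2\big)Z_*^\pm .
\]
It follows that $|K_{L(g)}-K^*|\le\delta/8\le b/4$, and so
\begin{equation}\label{eq.contract}
|K_{L(g)}|\le\min_h|Y_h|+b/4\qquad\text{on }\mathcal E_1\cap\mathcal E_2 .
\end{equation}

\textbf{Finding a weak level.} Condition on the couplings of the rungs. By symmetry, the $Y_h$ are independent, and each is a sum of $2^rN$ independent copies of $K_g$. Let $\widetilde Y_h$ be the same sum, with each term of modulus greater than $b$ replaced by $0$. Then $\widetilde Y_h=Y_h$ on $\mathcal E_2$.

Put $t=b\sqrt{2^rN}=2^{r-7}b$. Splitting the sum into two halves shows that $\widetilde Y_h$ is distributed as $W-W'$, where $W$ and $W'$ are independent copies of a centered variable of variance at most $t^2/2$. By Chebyshev's inequality, $\P(|W|\le t)\ge\frac12$. Partition $[-t,t]$ into $2^{r-4}$ intervals $I_l$ of length $b/4$. By the Cauchy--Schwarz inequality,
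\[
\P\big(|\widetilde Y_h|\le b/4\big)\ge\sum_l\P(W\in I_l)^2\ge\frac{1/4}{2^{r-4}}=4\cdot2^{-r}.
\]
There are $2^r$ levels, so $\P(\min_h|\widetilde Y_h|>b/4)\le e^{-4}$. With \eqref{eq.contract}, the probability in \eqref{eq.half} is at most $\frac18+2^{-14}+e^{-4}<\frac12$.
\end{proof}
This completes the proof of the proposition.
\end{proof}

\subsection{Separating two compact sets}\label{sec.separation}

By Lemma~\ref{lem.many}, we can fix a constant $D$ such that
\begin{equation}\label{eq.D}
q(X)\ge\frac{w(\beta_0)}{16}\quad\Longrightarrow\quad q(S_n+Y)\ge\frac34
\end{equation}
for all $n\ge D$, all symmetric $X$ and all $Y$ independent of $S_n$.

We now use gadgets as unreliable relays. Series and parallel compositions compute conjunctions and disjunctions, and $\Amp_D$ restores the signal after each operation, as in the circuits of von Neumann~\cite{vN56} and of Moore and Shannon~\cite{MS56}. The compactness argument is that of the lattice form of the Stone--Weierstrass theorem.

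\begin{prop}\label{prop.separation}
There is a constant $\Delta$ with the following property. Let $A\subset[\beta_0,\infty[$ and $B\subset\,]0,\infty[$ be disjoint compact sets, and let $\varepsilon>0$. Then some gadget $g$ of degree at most $\Delta$ satisfies $q_g>\frac12$ on $A$ and $q_g\le\varepsilon$ on $B$.
\end{prop}

\begin{proof}
After enlarging $A$ and $B$, we may assume that they are non-empty. Put
\[
\delta=\frac1{8D},\qquad\Delta'=\max\big(D,\ \Delta_1(2/\beta_0,1/4),\ \Delta_2(\delta)\big),\qquad\Delta=4\Delta' .
\]
Let $\mathcal G$ be the class of gadgets with terminal degree at most $\Delta'$ and degree at most $\Delta$. Call $g$ \emph{strong} at $\beta\ge\beta_0$ if $q_g(\beta)>\frac12$, and \emph{weak} at $\beta>0$ if $q_g(\beta)<\delta$. Both conditions are open in $\beta$.

The class $\mathcal G$ is stable under the operations
\[
g\wedge h=\Amp_D(g\cdot h\cdot g\cdot h),\qquad g\vee h=\Amp_D\big((g\parallel h)\cdot(g\parallel h)\big).
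\]
At any given temperature, Lemma~\ref{lem.composition}, \eqref{eq.amp} and \eqref{eq.D} give the following rules.
\begin{itemize}
\item If $g$ and $h$ are both strong, then $q_{g\cdot h\cdot g\cdot h}>\frac1{16}$, so $g\wedge h$ is strong.
\item If one of them is weak, then $q_{g\wedge h}\le D\delta^2<\delta$, so $g\wedge h$ is weak.
\item If one of them is strong, then $q_{g\parallel h}>\frac14$, so $g\vee h$ is strong.
\item If both are weak, then $q_{g\vee h}\le4D\delta^2<\delta$, so $g\vee h$ is weak.
\end{itemize}

For $\alpha\in A$ and $\beta\in B$, there is a gadget $g_{\alpha,\beta}\in\mathcal G$ that is strong at $\alpha$ and weak at $\beta$. If $\beta<\alpha$, this follows from Proposition~\ref{prop.switch} with $R=2/\beta_0$ and $\zeta=\frac14$, because $\frac34\tanh^22>\frac12$. If $\alpha<\beta$, it is Proposition~\ref{prop.reversal}.

Fix $\alpha$. Finitely many of the open sets on which the $g_{\alpha,\beta}$ are weak cover $B$. Combining the corresponding gadgets with $\wedge$ gives $g_\alpha\in\mathcal G$, strong at $\alpha$ and weak on $B$. Finitely many of the sets on which the $g_\alpha$ are strong cover $A$. Combining these gadgets with $\vee$ gives $g\in\mathcal G$, strong on $A$ and weak on $B$.

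Finally, $g\wedge g$ is strong on $A$, and $q_{g\wedge g}\le Dq_g^4\le q_g/8$ on $B$. Repeating this operation brings $q_g$ below $\varepsilon$ on $B$.
\end{proof}

\subsection{Realizing any $F_\sigma$ set}\label{sec.Fsigma}

A compact set is realized by a tree whose successive generations test the temperature with increasing precision. A countable union is realized by attaching such trees to a ray.

\begin{thm}\label{thm.realization}
Let $S$ be an $F_\sigma$ subset of $]0,\infty[$. There is a planar graph $G$ with $\Coex(G)=S$ that has Edwards--Anderson order at every $\beta\in S$. If $S$ is bounded away from $0$, then $G$ can be chosen of bounded degree.
\end{thm}

\begin{proof}
If $S$ is empty, a ray will do, by Lemma~\ref{lem.percolation}. Otherwise write $S=\bigcup_{i\ge1}F_i$, with each $F_i$ compact and non-empty. If $\inf S>0$, use the previous results with $\beta_0=\inf S$ for every $i$. If $\inf S=0$, use $\beta_0=\min F_i$, so that $D$ and $\Delta$ depend on $i$. For $n\ge1$, put
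\[
B_{i,n}=\{\beta_0/2\}\cup\big\{\beta\in[1/n,n]:\dist(\beta,F_i)\ge1/n\big\}.
\]
Proposition~\ref{prop.separation} gives a gadget $g_{i,n}$ of degree at most $\Delta$ such that
\[
q_{g_{i,n}}>\tfrac12\ \text{ on }F_i\qquad\text{and}\qquad q_{g_{i,n}}\le(8D)^{-2}\ \text{ on }B_{i,n}.
\]

Let $\T$ be the tree formed by a ray $v_1,v_2,\dots$ and, for each $i$, a $D$-ary tree $\T_i$ rooted at $v_i$. The graph $G$ is obtained by replacing every edge between generations $n-1$ and $n$ of $\T_i$ by a copy of $g_{i,n}$. It is planar and locally finite. If $\inf S>0$, its degree is at most $(D+1)\Delta+2$.

\textbf{Order for $\beta\in S$.} Let $\beta\in F_i$. Let $\Lambda_n$ contain, for each $l\le n$, the vertices of $\T_l$ of generation less than $n$ and the internal vertices of the copies of $g_{l,1},\dots,g_{l,n}$. These finite sets exhaust $G$. Take $n\ge i$ and the boundary condition $+1$.

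Let $u$ be a vertex of $\T_i$ of generation $m<n$. Summing over the spins below $u$ produces a weight proportional to $\exp(H_u\sigma_u)$. The field $H_u$ is a sum of $D$ independent and identically distributed symmetric terms $X_c$, indexed by the children $c$ of $u$. They are given by
\[
\tanh X_c=\tanh K_{uc}\,\tanh H_c ,
\]
where $K_{uc}$ is the coupling of the copy of $g_{i,m+1}$ between $u$ and $c$, and $\tanh H_c=1$ if $c$ has generation $n$. By downward induction on $m$, using \eqref{eq.D}, we get $q(X_c)\ge\frac38$ and $q(H_u)\ge\frac34$.

The magnetization at $v_i$ is $\tanh(H_{v_i}+Y)$, where the field $Y$ comes through the ray and is independent of $H_{v_i}$. By \eqref{eq.D}, $\E[\mu^+_{\Lambda_n}(\sigma_{v_i})^2]\ge\frac34$ for all $n\ge i$.

\textbf{Uniqueness for $\beta\notin S$.} The marginal on $\T$ of a Gibbs measure of $G$ is a Gibbs measure for the effective couplings. It determines the whole measure, because the conditional law of the internal spins of the gadgets is prescribed. So it suffices to apply Lemma~\ref{lem.percolation} on $\T$.

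For each $i$, we have $\beta\in B_{i,n}$ for all large $n$. By \eqref{eq.averaged}, $\bar p_e\le1/(2D)$ for all but finitely many edges of $\T_i$. Thus $\T_i$ almost surely contains no infinite open path. On the ray, $\bar p_e$ has a constant value smaller than $1$, so the ray contains none either. An infinite self-avoiding path of $\T$ eventually stays in the ray or in a single $\T_i$. Hence there is no infinite open cluster, and the Gibbs measure is almost surely unique.
\end{proof}

Together with Proposition~\ref{prop.necessary}, this proves the first part of the Main Theorem. For example, with Gaussian couplings, one graph of bounded degree is a spin glass at $\beta=1$ and at no other temperature. Another is a spin glass exactly at the rational values $\beta\ge1$.

\section{Density of correlation curves}\label{sec.density}

We return to finite graphs, with no bound on the degree. The next theorem is the second part of the Main Theorem. It shows in particular that the value of $\E\langle\sigma_x\sigma_y\rangle^2$ at one temperature gives no non-trivial bound, valid on all graphs, on its value at another.

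\begin{thm}\label{thm.density}
Let $I\subset\,]0,\infty[$ be a compact interval, let $f:I\to[0,1]$ be continuous, and let $\varepsilon>0$. There is a gadget $h$ such that $|q_h-f|\le4\varepsilon$ on $I$.
\end{thm}

\begin{proof}
We may assume $\varepsilon<1$. Take $\beta_0=\min I$ and put $\phi=-\log\max(f,\varepsilon)$. By Lemma~\ref{lem.many}, if $u=(\edge\cdot\edge)^{\parallel n}$ with $n$ large, then on $I$
\[
0<t\coloneqq-\log q_u\le\varepsilon\qquad\text{and}\qquad-\log q_{u\parallel g}\le\varepsilon\ \text{ for every gadget }g .
\]
Let $\psi=\phi/t$, and choose an integer $m>\max_I\psi$. For $1\le i\le m$, the sets $A_i=\{\psi\le i-1\}$ and $B_i=\{\psi\ge i\}$ are disjoint compact subsets of $I$. Let $g_i$ be given by Proposition~\ref{prop.separation} for these sets, and put
\[
h_i=u\parallel g_i^{\parallel n'} .
\]

By Lemma~\ref{lem.many}, we can choose $n'$, independently of the $g_i$, so that $-\log q_{h_i}\le\varepsilon/m$ on $A_i$. The inequality $|\tanh^2(x+y)-\tanh^2x|\le\min(1,|y|)\le2\tanh|y|$ and Lemma~\ref{lem.composition} give
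\[
|q_{h_i}-q_u|\le2\sqrt{n'q_{g_i}} .
\]
We can then choose $g_i$ with $q_{g_i}$ so small on $B_i$ that $|\log q_{h_i}+t|\le\varepsilon/m$ there.

Let $h=h_1\cdots h_m$, so that $\log q_h=\sum_i\log q_{h_i}$. A point $\beta\in I$ lies in $B_i$ for exactly $\lfloor\psi(\beta)\rfloor$ indices, and outside $A_i\cup B_i$ for at most one index. Hence
\[
\big|\log q_h+t\lfloor\psi\rfloor\big|\le2\varepsilon\qquad\text{and}\qquad\big|t\lfloor\psi\rfloor-\phi\big|\le t\le\varepsilon .
\]
It follows that $|q_h-\max(f,\varepsilon)|\le3\varepsilon$ on $I$.
\end{proof}

\section{The class of quasi-transitive graphs}\label{sec.quasi}

The graphs of Theorem~\ref{thm.realization} are far from homogeneous, but the failure of monotonicity does not depend on this. Recall that a graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits of vertices.

\begin{prop}\label{prop.quasi}
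The following statements hold for every symmetric law $\nu\ne\delta_0$.
\begin{enumerate}
\item For any disjoint compact sets $A,B\subset\,]0,\infty[$, there is a planar quasi-transitive graph $G$ with $A\subset\Coex(G)$ and $B\cap\Coex(G)=\emptyset$.
\item For every $\beta'>0$, there are planar quasi-transitive graphs $G^-\subset G$ with $\beta'\in\Coex(G^-)$ and $\beta'\notin\Coex(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), choose $\beta_0>0$ with $A\subset[\beta_0,\infty[$. In case (2), take $\beta_0=\beta'/2$. Let $D$ be as in \eqref{eq.D}. Orient the $2D$-regular tree so that every vertex has $D$ incoming and $D$ outgoing edges, and replace each oriented edge by a copy of one gadget $g$. The resulting graph is planar and quasi-transitive.

If $q_g(\beta)>\frac12$, the induction in the proof of Theorem~\ref{thm.realization} gives Edwards--Anderson order at $\beta$. If $q_g(\beta)\le(16D)^{-2}$, then $\bar p_e\le1/(4D)$, and Lemma~\ref{lem.percolation} gives uniqueness. For (1), take $g$ from Proposition~\ref{prop.separation}. For (2), take $g$ and $g^-$ from Proposition~\ref{prop.reversal}, with $\beta=\beta_0$ and $\delta=(16D)^{-2}$.
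\end{proof}

By the second statement, spin-glass order does not pass from a subgraph to the whole graph. In particular, no such general principle can carry it from $\Z^d$ to $\Z^{d+1}$.

We do not know which sets are of the form $\Coex(G)$ with $G$ quasi-transitive. Our gadgets mix vertices of very different degrees, and the construction gives no vertex-transitive example. Whether $\Coex(G)$ is a half-line or empty for every vertex-transitive graph, and in particular for $\Z^d$, remains open. By Proposition~\ref{prop.quasi}, a proof would have to use more than quasi-transitivity and planarity.

\end{document}
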